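\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mF}{\mathrm{F}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\re}{Re}

\title{Stability of Large Boundary Layer Solutions for the Outflow Problem of Full Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

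\begin{document}
\maketitle

\begin{abstract}
We prove that large-amplitude boundary layer solutions to the outflow problem for the one-dimensional full compressible Navier-Stokes equations are nonlinearly asymptotically stable in three regimes. For every ideal polytropic gas and every Prandtl number, subsonic layers with arbitrary ratios of density, velocity and temperature are stable when the Mach number is below an explicit power of the ratio. Supersonic layers with arbitrary temperature ratio are stable at high Mach number; this class contains non-monotone layers, and it allows arbitrary velocity ratios as $\gamma\to1$. Finally, at every Mach number, including the degenerate transonic one, there are stable layers with arbitrary temperature ratio when the Prandtl number is large. In the subsonic case the entropy estimate does not close, and we control its production terms by the sound that the layer radiates to infinity.
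\end{abstract}

\tableofcontents

\section{Introduction}

A viscous and heat-conducting gas on the half-line $\Rp=(0,+\infty)$ is described by the full compressible Navier-Stokes equations
\begin{equation}\label{eq:NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
\bigl[\rho\bigl(c_v\theta+\frac{u^2}{2}\bigr)\bigr]_t
+\bigl[\rho u\bigl(c_v\theta+\frac{u^2}{2}\bigr)+pu\bigr]_x
=\kappa\theta_{xx}+\mu(uu_x)_x,
\end{cases}
\end{equation}
for the density $\rho>0$, the velocity $u$ and the temperature $\theta>0$. The coefficients $\mu,\kappa$ are positive constants, and the gas is ideal and polytropic:
\[
p=R\rho\theta,\qquad c_v=\frac{R}{\gamma-1},\qquad c_p=\gamma c_v,\qquad \gamma>1 .
\]
In the outflow problem one prescribes
\begin{equation}\label{eq:data}
(\rho,u,\theta)(0,x)=U_0(x)\to(\rho_+,u_+,\theta_+)\quad(x\to+\infty),
\qquad
(u,\theta)(t,0)=(u_-,\theta_-),
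\end{equation}
with $u_-<0$ and $\rho_+,\theta_\pm>0$. The far-field Mach number and the Prandtl number are
\[
M_+=\frac{|u_+|}{c_+},\qquad c_+=\sqrt{\gamma R\theta_+},\qquad \Pr=\frac{\mu c_p}{\kappa}.
\]

Stationary solutions of \eqref{eq:NS}--\eqref{eq:data} are called boundary layer solutions. They are the part of the expected large-time behavior that has no counterpart on the whole line; see Matsumura \cite{Mat}. For barotropic flow, their existence and stability were established by Kawashima, Nishibata, and Zhu \cite{KNZ}, and convergence rates by Nakamura, Nishibata, and Yuge \cite{NNY}. For the full system, Kawashima, Nakamura, Nishibata, and Zhu \cite{KNNZ} constructed the layers and proved their stability when
\begin{equation}\label{eq:small}
|u_-/u_+-1|+|\theta_-/\theta_+-1|\ll1 .
\end{equation}
Qin \cite{Qin} and Wan, Wang, and Zou \cite{WWZ} allowed large initial perturbations, still under \eqref{eq:small}.

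A second approach uses the Evans function. Nguyen and Zumbrun \cite{NZ} showed that a noncharacteristic layer of any amplitude is nonlinearly stable if it satisfies a spectral condition. Gu\`es, M\'etivier, Williams, and Zumbrun \cite{GMWZ} verified this condition for small layers and listed the large-amplitude case as an open problem. Costanzino, Humpherys, Nguyen, and Zumbrun \cite{CHNZ} verified it for classes of large isentropic layers. With heat conduction the condition can fail: Serre and Zumbrun \cite{SZ} found unstable inflow layers, see also \cite{Zum}. For shock profiles of \eqref{eq:NS} on the whole line, Humpherys \cite{Hum} recently gave an analytical proof of spectral stability in the strong-shock limit.

Wang, Wang, and Yu \cite{WWY} have now determined all the outflow layers of \eqref{eq:NS}. Layers exist only if $u_+<0$. The admissible data $(u_-,\theta_-)$ then form two curves $\Gamma_1,\Gamma_2$ if $M_+<1$, an open region $\Sigma_1$ together with two boundary curves $\Gamma_3,\Gamma_4$ if $M_+=1$, and an open region $\Sigma_2$ if $M_+>1$. They leave the stability of the large layers as an open problem, and they point to the lack of monotonicity as an obstacle.

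The purpose of this paper is to remove the condition \eqref{eq:small}. In each of the subsonic, transonic and supersonic cases we prove the nonlinear stability of layers of arbitrarily large amplitude. To our knowledge, these are the first such results for the outflow problem of the full system. We do not treat every layer: the smallness of the amplitude is replaced by a condition on $M_+$ or on $\Pr$.

The subsonic case takes the most work. A small Mach number does not make the usual energy method work, because the production terms in the entropy estimate are then still as large as the dissipation. We use instead that a pressure oscillation in the layer must radiate sound, and that this sound is dissipated far from the wall. A multiplier identity in the spirit of Morawetz \cite{Mor}, with a weight adapted to the density profile, turns this into an estimate for the stress perturbation in the layer. What remains is a thermal mode. It has a favorable sign at a heated wall, and at a cooled wall it is controlled by an integrated enthalpy variable. In the supersonic case we use the effective velocity $u-\mu(1/\rho)_x$, which goes back to Kanel' \cite{Kan} and was applied to shock stability by Vasseur and Yao \cite{VY}. It reduces the leading part of the problem to a scalar equation that is coercive whether or not the layer is monotone. For large Prandtl numbers we modify the relative entropy of \cite{KNNZ} by weights on two different scales.

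Section~\ref{sec:main} states the result. Section~\ref{sec:proof} recalls the Evans condition and then proves the three cases in turn.

\section{Main Result}\label{sec:main}

From now on $u_+<0$. A boundary layer solution $U^\mB=(\rho^\mB,u^\mB,\theta^\mB)(x)$ is a stationary solution of \eqref{eq:NS} with $\rho^\mB,\theta^\mB>0$ and
\[
(u^\mB,\theta^\mB)(0)=(u_-,\theta_-),\qquad U^\mB(+\infty)=(\rho_+,u_+,\theta_+).
\]
We write $U=(\rho,u,\theta)$, and we always assume that $U_0$ satisfies the compatibility conditions at $x=0$ appropriate to its regularity. We use two notions of stability.
\begin{itemize}
\item $U^\mB$ is \emph{asymptotically stable in weighted $H^4$} if, whenever $E_0:=\|(1+x^2)^{3/4}(U_0-U^\mB)\|_{H^4}$ is small enough, \eqref{eq:NS}--\eqref{eq:data} has a unique global solution and
\[
\|U(t)-U^\mB\|_{L^r}\le CE_0(1+t)^{-\frac12(1-\frac1r)},\qquad 1\le r\le\infty .
\]
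\item $U^\mB$ is \emph{asymptotically stable in $H^1$} if, whenever $E_0:=\|U_0-U^\mB\|_{H^1}$ is small enough, there is a unique global solution and
\[
\sup_{t\ge0}\|U(t)-U^\mB\|_{H^1}\le CE_0,\qquad \lim_{t\to\infty}\|U(t)-U^\mB\|_{L^\infty}=0 .
\]
\end{itemize}

\begin{theorem}\label{thm:main}
For the outflow problem \eqref{eq:NS}--\eqref{eq:data} the following holds.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Subsonic case.} For all $\gamma>1$ and $\Pr>0$ there is $\varepsilon_0=\varepsilon_0(\gamma,\Pr)>0$ with the following property. If $u_-\ne u_+$ and
\begin{equation}\label{eq:Ha}
M_+\max\Bigl\{\frac{u_-}{u_+},\Bigl(\frac{u_+}{u_-}\Bigr)^2\Bigr\}\le\varepsilon_0,
\end{equation}
then a layer exists for exactly one value of $\theta_-$, and $\theta_-/\theta_+=(1+O(\varepsilon_0^2))\,u_-/u_+$. This layer satisfies the Evans condition and is asymptotically stable in weighted $H^4$.

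\item \textbf{Supersonic case.} For every $K\ge2$ there is $\varepsilon_1=\varepsilon_1(K)>0$ with the following property. If $1<\gamma\le K$, if $\Pr$ and $u_-/u_+$ lie in $[K^{-1},K]$, and if
\begin{equation}\label{eq:Hb}
\varepsilon:=\frac{1+\theta_-/\theta_+}{M_+^2}+(\gamma-1)\Bigl(\frac{u_-}{u_+}-1\Bigr)^2\le\varepsilon_1,
\end{equation}
then the layer exists, satisfies the Evans condition, and is asymptotically stable in weighted $H^4$.

\item \textbf{Arbitrary Mach number, including the transonic case.} For all $\gamma>1$, $M_+>0$ and $K\ge2$ there is $\Pr_0$ such that the following holds for $\Pr\ge\Pr_0$ and $\theta_-^\mF/\theta_+\in[K^{-1},K]$. The strong stable manifold of $(u_+,\theta_+)$ for the stationary equations contains a point $(u_-^\mF,\theta_-^\mF)$ with $u_-^\mF=(1+O(\Pr^{-1}))u_+$. The layer with this boundary value, and every layer with the same far field whose boundary value is sufficiently close to it, is asymptotically stable in $H^1$.
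\end{enumerate}
\end{theorem}

\begin{remark}
Parts (a) and (b) apply to every ideal gas, in particular to air. In (a) the ratios $u_-/u_+=\rho_+/\rho^\mB(0)$ and $\theta_-/\theta_+$ range over an interval that exhausts $(0,\infty)$ as $M_+\to0$. At a heated wall, \eqref{eq:Ha} says only that $|u_-|\le\varepsilon_0c_+$.
\end{remark}

\begin{remark}
Part (b) contains an open subset of $\Sigma_2$ on which $\theta_-/\theta_+$ ranges from $0$ up to order $M_+^2$. It contains non-monotone layers, for instance those with $u_-=u_+$ and $\theta_-\neq\theta_+$. Any prescribed pair $(u_-/u_+,\theta_-/\theta_+)\in(0,\infty)^2$ is covered when $M_+$ is large and $\gamma$ is close to $1$.
\end{remark}

\begin{remark}
The strong stable manifold in (c) is $\Gamma_1\cup\Gamma_2$ if $M_+<1$, and $\Gamma_3\cup\Gamma_4$ if $M_+=1$. For large $\Pr$ these curves are monotone \cite{WWY}, so (c) covers all subsonic layers with $\theta_-/\theta_+\in[K^{-1},K]$. For $M_+=1$ it also covers an open subset of $\Sigma_1$. Those layers decay only algebraically, and the theory of \cite{NZ} does not apply to them.
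\end{remark}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Normalization and the Evans condition}\label{sec:evans}

By rescaling $t,x,\rho,u,\theta$ we may assume that
\[
R=\mu=1,\qquad \rho_+u_+=-1,\qquad \rho_+u_+^2+p_+=1 .
\]
This does not change $\gamma$, $\Pr$, $M_+$, or the ratios in Theorem~\ref{thm:main}. Now $c_v=1/(\gamma-1)$, $c_p=c_v+1$ and $\kappa=c_p/\Pr$. Until Section~\ref{sec:Pr} we drop the superscript $\mB$. Put
\[
v=1/\rho=-u,\qquad z=v-v_+,\qquad \sigma=p-u_x,\qquad q=\kappa\theta_x .
\]
Integrating the stationary equations gives
\begin{equation}\label{eq:profile}
\sigma=1-v,\qquad v_x=\sigma-p,\qquad p=\frac\theta v,\qquad
q=-c_v(\theta-\theta_+)-p_+z+\frac{z^2}2,
\end{equation}
with $p_+=1-v_+$ and $M_+^2=v_+/(\gamma p_+)$. We use the mass coordinate $\xi=\int_0^xv^{-1}dx$ and write $'=d/d\xi=v\,d/dx$. Then
\begin{equation}\label{eq:profile2}
v'=v\sigma-\theta,\qquad q'=-c_v\theta'-\sigma v' .
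\end{equation}
For $\lambda\in\mathbb C$ we set $D=\lambda-d/d\xi$.

A perturbation $\me^{\lambda t}(y,w,\chi)$ of $(v,u,\theta)$ solves the linearized problem if
\begin{equation}\label{eq:eig}
\begin{cases}
J_x=\lambda y/v^2,\\
\lambda w/v-w_x-w_{xx}=v_xJ-\pi_x,\\
c_v(\lambda\chi/v-\chi_x+\theta_xJ)-\kappa\chi_{xx}=v_x(\pi-w_x)-\sigma w_x,
\end{cases}
\qquad w(0)=\chi(0)=0 .
\end{equation}
Here $J=(w+y)/v$ and $\pi=(\chi-py)/v$ are the perturbations of $\rho u$ and $p$.

Let $M_+\ne1$. We recall the following standard facts \cite{NZ,SZ,GMWZ}. The differential equations in \eqref{eq:eig} form a first-order system of size five. For $\re\lambda\ge0$, $\lambda\ne0$, its limit at $x=+\infty$ has two eigenvalues with negative real part and none on the imaginary axis. Hence the decaying solutions form a two-dimensional space, and they decay exponentially. This space extends continuously to $\lambda=0$. If $M_+>1$, the limit consists of decaying solutions. If $M_+<1$, it is spanned by one decaying solution and one solution that tends to the acoustic eigenvector with speed $u_++c_+$, for which $(w,\chi)=(c_+,\theta_+/c_v)$. The \emph{Evans condition} says that, for every $\lambda$ with $\re\lambda\ge0$, this space contains no non-trivial solution with $w(0)=\chi(0)=0$.

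\begin{proposition}[Nguyen and Zumbrun {\cite[Section 1.2]{NZ}}]\label{prop:NZ}
If $M_+\neq1$, every outflow layer that satisfies the Evans condition is asymptotically stable in weighted $H^4$.
\end{proposition}

The structural hypotheses of \cite{NZ} hold for \eqref{eq:NS}; see Section 1.1 there. The layer with given data is unique, because it solves an initial value problem for \eqref{eq:profile}.

At $\lambda=0$ the system \eqref{eq:eig} can be integrated. A general stationary solution satisfies
\[
u_x=-m\bigl(u+\theta/u+k_1\bigr),\qquad \kappa\theta_x=m\bigl(k_2-c_v\theta+u^2/2+k_1u\bigr)
\]
with constants $m=-\rho u$, $k_1$, $k_2$, and $m=k_1=1$ for our layer. Let $\dot m,\dot k_1,\dot k_2$ be the variations of these constants. After subtracting $\dot m\,x(u_x,\theta_x)$ from $(w,\chi)$, which changes neither the value at $0$ nor the limit at $+\infty$, we obtain
\begin{equation}\label{eq:zero}
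w_x=\Bigl(\frac pv-1\Bigr)w+\frac\chi v-\dot k_1,\qquad
\kappa\chi_x=\sigma w-c_v\chi+\dot k_2-v\dot k_1 .
\end{equation}
For a decaying solution all three variations vanish, so $w(0)=\chi(0)=0$ forces it to be zero. Thus $\lambda=0$ needs further attention only if $M_+<1$.

\subsection{Subsonic case}

In this subsection the constants in $\lesssim$ and $O(\cdot)$ depend only on $\gamma$ and $\Pr$. Integrals and $L^2$ norms $\|\cdot\|$ are taken with respect to $d\xi$ on $\Rp$, unless $dx$ is written. Put
\[
V=\max\{v(0),v_+\},\qquad \uv=\min\{v(0),v_+\},\qquad \varrho=\frac{v_+}{\uv},\qquad \delta=\frac{\sqrt{v_+}\,V}{\uv}.
\]
We call the wall \emph{heated} if $v(0)>v_+$, so that $\varrho=1$, and \emph{cooled} if $v(0)<v_+$, so that $V=v_+$. Since $v_+\le\gamma M_+^2$, in both cases \eqref{eq:Ha} gives
\begin{equation}\label{eq:par}
\varrho\delta\le\sqrt\gamma\,\varepsilon_0,\qquad \varrho^2V\le\delta^2,\qquad V/\sqrt{\uv}\le\delta .
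\end{equation}

\begin{lemma}\label{lem:profile}
If $\varepsilon_0$ is small, there is exactly one layer with the given value $v(0)$. It satisfies $\uv\le v\le V$ and
\begin{equation}\label{eq:prof}
v_x=-(\Pr+O(V))z,\qquad p=1+O(V),\qquad |q-\kappa v_x|+|p'|\lesssim V|z| .
\end{equation}
\end{lemma}

\begin{proof}
Along a branch of the stable manifold of the saddle $(v_+,\theta_+)$, put $n=-v_x/z$. Then $\theta=v(\sigma+nz)$, and the last equation of \eqref{eq:profile} becomes
\begin{align*}
\kappa vn_x&=\kappa n\bigl(1-2v+n(v+z)\bigr)-c_v(1-v-v_++nv)-p_++z/2\\
&=\kappa(n-\Pr)+O\bigl(V(1+n^2)\bigr),
\end{align*}
as long as $0<v\le V$. As $x\to+\infty$, $n$ tends to the unique positive zero of the right-hand side at $z=0$, which is $\Pr+O(v_+)$. For a suitable constant $C_0$, the strip $|n-\Pr|\le C_0V$ is therefore invariant as $x$ decreases. So $|z|$ grows exponentially backward, and one of the two branches reaches the value $v(0)$, with $p=\sigma+nz=1+O(V)$. The remaining bounds follow from $q=-c_pz+O(V|z|)$ and $p'=\theta_x-pv_x$. Uniqueness holds because $u$ is strictly monotone along $\Gamma_1$ and $\Gamma_2$ \cite[Section 3.2]{WWY}.
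\end{proof}

The statement on $\theta_-/\theta_+$ in (a) follows from $\theta=pv$. Define the weight $\omega=\varrho|v'|$. By \eqref{eq:par} and \eqref{eq:prof}, for some $c>0$,
\begin{equation}\label{eq:om}
|z|\le V\me^{-cx},\qquad \int|v'|\le V,\qquad |\theta'|\lesssim|v'|,\qquad z^2\lesssim\omega,\qquad \frac\omega v\lesssim\varrho V\le\delta^2 .
\end{equation}
If $\psi(0)=0$, then $|\psi(x)|^2\le x\int|\psi_x|^2dx=x\|\psi'/\sqrt v\|^2$. Hence
\begin{equation}\label{eq:hardy}
\int|v'||\psi|^2\lesssim V\|\psi'/\sqrt v\|^2 .
\end{equation}

\begin{lemma}\label{lem:zero}
The Evans condition holds at $\lambda=0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:zero} has a real solution with $w(0)=\chi(0)=0$ that tends to $(c_+,\theta_+/c_v)$. Letting $x\to+\infty$ in \eqref{eq:zero} gives
\[
\dot k_1=c_+\Bigl(\frac{p_+}{v_+}-1\Bigr)+\frac{p_+}{c_v}\gtrsim v_+^{-1/2},\qquad
\dot k_2=\gamma\theta_+-v_+c_+\le\gamma v_+ .
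\]
The functions $w$ and $f=w+2\chi$ satisfy
\begin{align*}
w_x&=\Bigl(\frac{2p-1}{2v}-1\Bigr)w+\frac f{2v}-\dot k_1,\\
f_x&=\Bigl(\frac{2p-1}{2v}-1+\frac{2\sigma+c_v}\kappa\Bigr)w+\Bigl(\frac1{2v}-\frac{c_v}\kappa\Bigr)f
-\dot k_1+\frac2\kappa(\dot k_2-v\dot k_1).
\end{align*}
For small $V$, the off-diagonal coefficients are positive and both source terms are negative. Since $w(0)=f(0)=0$, we get $w,f\le0$ for all $x\geq0$. This contradicts $w\to c_+>0$.
\end{proof}

Now let $\re\lambda\ge0$, $\lambda\ne0$, and let $(y,w,\chi)$ be a decaying solution of \eqref{eq:eig}. We pass to the mass coordinate measured from the wall. In this coordinate, \eqref{eq:NS} reads
\[
v_t-mv_\xi=u_\xi,\qquad u_t-mu_\xi+\sigma_\xi=0,\qquad c_v(\theta_t-m\theta_\xi)+\sigma u_\xi=q_\xi,
\]
where $v\sigma=\theta-u_\xi$, $vq=\kappa\theta_\xi$, and $m(t)=|u_-|/v(t,0)$. The perturbation at fixed $\xi$ is
\begin{equation}\label{eq:gauge}
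(\varphi,\psi,\vartheta)=(y,w,\chi)+(v',u',\theta')\int_0^x\frac{y}{v^2}\,dx .
\end{equation}
It decays exponentially, and $\psi(0)=\vartheta(0)=0$. With $j=\varphi(0)/v(0)$, it satisfies
\begin{align}
D\varphi&=\psi'-jv',\label{eq:L1}\\
D\psi+s'&=jv',\label{eq:L2}\\
c_vD\vartheta+\sigma\psi'-v's&=\hat q\,'-c_vj\theta',\label{eq:L3}
\end{align}
where the perturbations $s$ of the stress and $\hat q$ of the heat flux are given by
\[
vs=\vartheta-\psi'-\sigma\varphi,\qquad v\hat q=\kappa\vartheta'-q\varphi .
\]
Set $a=\varphi/v$, $b=\vartheta/(\sigma v)$ and $e=a-b$. Then $j=a(0)=e(0)$, and by \eqref{eq:prof},
\begin{equation}\label{eq:sq}
s=-\sigma e-\frac{\psi'}v,\qquad \hat q=\kappa\sigma b'-qe+O(V|z|)\,b .
\end{equation}
We shall compare the dissipation
\[
\cD=\re\lambda\int\bigl(\sigma v|a|^2+|\psi|^2+c_v\sigma v|b|^2\bigr)+\int\Bigl(\frac{|\psi'|^2}v+\kappa\sigma|b'|^2\Bigr)
\]
with the localized quantity $\cB=\cB_1+\cB_2$, where
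\[
\cB_1=\int|v'||b|^2,\qquad \cB_2=\int\omega|e|^2+V|j|^2 .
\]
The plan is to bound all other quantities by $\cB$, and then to bound $\cB$ by a small multiple of itself.

\begin{lemma}[Entropy estimate]\label{lem:entropy}
We have
\begin{equation}\label{eq:entropy}
\cD\le\int v'\bigl(1+c_v(\sigma-v)\bigr)|b|^2+C\sqrt{\cB\cB_2}+C\delta^2\cB .
\end{equation}
In particular,
\begin{equation}\label{eq:basic}
\cD+\|\hat q\|^2+\int\omega|s|^2+\int|v'|\bigl(|a|^2+|j|^2\bigr)\lesssim\cB .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:L1}, \eqref{eq:L2}, \eqref{eq:L3} by $\sigma\bar a$, $\bar\psi$, $\bar b$, add, integrate, and take real parts. The products of $\psi'$ with $a$ and $b$ cancel. Since $(\sigma/v)'=-v'/v^2$ and $(\sigma v)'=(\sigma-v)v'$, we get
\begin{align*}
\cD+\tfrac12(\sigma v)(0)|j|^2={}&\frac12\int v'\bigl(|a|^2+c_v(\sigma-v)|b|^2\bigr)+\re\int v's\bar b\\
&-\re\int\bar b'(\hat q-\kappa\sigma b')+\re\Bigl(j\int(v'\bar\psi-\sigma v'\bar a-c_v\theta'\bar b)\Bigr).
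\end{align*}
Replacing $|a|^2$ by $|b|^2$ costs $O(\sqrt{\cB\cB_2})$. By \eqref{eq:om}, \eqref{eq:hardy} and \eqref{eq:sq}, the last three terms are bounded, up to constants, by
\[
\sqrt{\cB\cB_2}+\sqrt{V\cD\cB},\qquad \sqrt{\cD}\,\bigl(\sqrt{\cB_2}+V\sqrt{\varrho\cB}\,\bigr),\qquad \sqrt{\cB_2}\,\bigl(\sqrt{V\cD}+\sqrt{\cB}\,\bigr).
\]
Young's inequality and \eqref{eq:par} give \eqref{eq:entropy}, and hence $\cD\lesssim\cB$. The other bounds follow from \eqref{eq:om} and \eqref{eq:sq}.
\end{proof}

\begin{lemma}\label{lem:kaw}
With $\ell=\min\{1,|\lambda|\}$, we have
\begin{equation}\label{eq:kaw}
\ell^2\bigl(\|\sqrt v\,a\|^2+\|\sqrt v\,b\|^2+\|\psi\|^2\bigr)+\|a'\|^2\lesssim\cB .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:L1} can be written in the two forms
\begin{equation}\label{eq:Da}
Da=\frac{\psi'}v+v_x(a-j),\qquad s=\sigma b-(D+p)a-v_xj .
\end{equation}
Differentiate the second one, and use \eqref{eq:L2} and $(v_x)'+v'=-p'$. This gives
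\[
(D+p)a'=D\psi+F,\qquad F=\sigma b'-v'b-p'(a-j).
\]
By \eqref{eq:prof}, \eqref{eq:om} and \eqref{eq:basic}, $\|F\|^2\lesssim(1+\varrho V^2)\cB\lesssim\cB$. For a decaying function $f$ we have $\re\int\bar fDf\ge0$, so $\|f\|\lesssim\|(D+p)f\|$. Taking $f=a'$ if $|\lambda|\le1$, and $f=a'-\psi$ if $|\lambda|>1$, we obtain
\[
\|a'\|\lesssim\sqrt\cB+\ell\|\psi\| .
\]
The first form in \eqref{eq:Da} then gives $\ell\|\sqrt v\,a\|\lesssim\sqrt\cB+\ell\|\psi\|$.

Next multiply \eqref{eq:L3} by $\bar b$ and \eqref{eq:L2} by $\bar\psi$, integrate, and take absolute values. By \eqref{eq:basic},
\[
|\lambda|\,\|\sqrt v\,b\|^2\lesssim\sqrt\cB\,\|\sqrt v\,b\|+\cB,\qquad
|\lambda|\,\|\psi\|^2\lesssim\sqrt\cB\,\bigl(\|\psi\|+\|\sqrt v\,a\|+\|\sqrt v\,b\|\bigr)+\cB .
\]
The first inequality gives $\ell\|\sqrt v\,b\|\lesssim\sqrt\cB$. The second, multiplied by $\ell$, then gives $\ell^2\|\psi\|^2\lesssim\sqrt\cB\,\ell\|\psi\|+\cB$. This proves \eqref{eq:kaw}.
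\end{proof}

If $|\lambda|\ge1$, this is enough. Indeed, $|j|^2\le2\|a\|\|a'\|\lesssim\cB/\sqrt{\uv}$, so that
\begin{equation}\label{eq:HF}
\cB\lesssim\Bigl(\sup\frac\omega v+\frac V{\sqrt{\uv}}\Bigr)\cB\lesssim\delta\cB\qquad(|\lambda|\ge1).
\end{equation}
For small $|\lambda|$ the estimate \eqref{eq:kaw} degenerates. The next lemma is the key step.

\begin{lemma}[Radiation estimate]\label{lem:rad}
If $|\lambda|\le1$, then
\[
V|s(0)|^2+\int\omega|s|^2+\cB_2\lesssim\delta\cB .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L2} and \eqref{eq:kaw}, $\|s'\|^2\lesssim\cB$. Hence $P:=s'+\hat q/c_v$ satisfies $\|P\|^2\lesssim\cB$. Apply $D$ to $vs=\vartheta-\psi'-\sigma\varphi$, and use \eqref{eq:L1}--\eqref{eq:L3} and \eqref{eq:profile2}. We obtain the stress equation
\begin{equation}\label{eq:stress}
vDs+\gamma\sigma\psi'=P'+v'(\gamma s-\varphi+jv).
\end{equation}

Put $G=V+\int_0^\xi\omega$ and $g=G/v$. At a heated wall, $G=2V-v$ and $g'=2V|v'|/v^2$. At a cooled wall, $G=\varrho v$ and $g=\varrho$. In both cases
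\begin{equation}\label{eq:G}
G\le2\delta\sqrt v,\qquad 0\le g'\lesssim V,\qquad (\sigma g)'\ge\sigma g'-\omega,\qquad g^2|v'|\le2Vg'+\varrho^2|v'| .
\end{equation}
Multiply \eqref{eq:L2} by $G\bar s$ and \eqref{eq:stress} by $g\bar\psi$, add, integrate, and take real parts. Since $\psi(0)=0$, the only boundary term is the one containing $|s(0)|^2$, and
\begin{align*}
\frac V2|s(0)|^2+\frac12\int\omega|s|^2+\frac\gamma2\int(\sigma g)'|\psi|^2
={}&\re\int(2G\re\lambda+\omega)\bar s\psi+\re\int(g\bar\psi)'P\\
&-\re\int gv'\bar\psi(\gamma s-\varphi+jv)-\re\Bigl(j\int Gv'\bar s\Bigr).
\end{align*}
Let $I=\int g'|\psi|^2$. By \eqref{eq:hardy} and \eqref{eq:par}, $\varrho^2\int|v'||\psi|^2\lesssim\delta^2\cB$. So the third term on the left is at least $cI-C\delta^2\cB$. Since $\re\lambda\le1$, we also have $\re\lambda\,(\|\sqrt v\,s\|^2+\|\psi\|^2)\lesssim\cD$. By \eqref{eq:basic} and \eqref{eq:G}, the four terms on the right are therefore bounded, up to constants, by
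\[
\delta\cB,\qquad \delta\cB+\sqrt{VI\cB},\qquad \delta\cB+\sqrt{VI\cB},\qquad \delta\cB .
\]
Absorbing $I$, we get $V|s(0)|^2+\int\omega|s|^2\lesssim\delta\cB$. By \eqref{eq:sq} and \eqref{eq:om}, also $\int\omega|e|^2\lesssim\delta\cB$.

It remains to bound $j$. The function $f=\sigma e+s=-\psi'/v$ satisfies $\|f\|^2\lesssim\cB/\uv$. Since $f'=\sigma(a'-b')-v'e+s'$, it also satisfies $\|f'\|^2\lesssim\cB$. Thus
\[
V|\sigma(0)j+s(0)|^2=V|f(0)|^2\le2V\|f\|\|f'\|\lesssim\delta\cB,
\]
and $V|j|^2\lesssim\delta\cB$ follows.
\end{proof}

\begin{lemma}[Thermal estimate]\label{lem:th}
If $|\lambda|\le1$, then $\cB_1\lesssim(\sqrt\delta+\varrho\delta)\cB$.
\end{lemma}

\begin{proof}
At a heated wall $v'<0$. So \eqref{eq:entropy} and Lemma~\ref{lem:rad} give $\cB_1\lesssim\sqrt\delta\,\cB$.

Let the wall be cooled. By \eqref{eq:L1}, \eqref{eq:L3} and \eqref{eq:profile2}, the enthalpy perturbation $\Lambda=c_v\vartheta+\sigma\varphi$ satisfies
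\[
D\Lambda=\hat q\,'+jq'+v'(s+\varphi).
\]
Put $k=1/\Pr$ and
\[
X=k\psi-\int_\xi^\infty\Lambda,\qquad T=c_p\sigma b-s .
\]
Then $vT=\Lambda+\psi'=X'+(1-k)\psi'$ and $T(0)=-s(0)$. Using \eqref{eq:L2} and $\hat q=\kappa(\sigma b)'+\kappa\sigma v_xb-qa$, we find
\[
DX=kT'+\mathcal R,\qquad
\mathcal R=\kappa\sigma v_xb-qa+j(q+kv')-\int_\xi^\infty v'(s+\varphi).
\]
Let $N^2=|X(0)|^2+\|X'/\sqrt v\|^2$. Then $|X|\lesssim(1+x)N$. Multiplying the equation by $\bar X$ and integrating, we get
\begin{equation}\label{eq:N}
N^2\lesssim|s(0)|^2+\cB+\Pi^2,\qquad \Pi=\int(1+x)|\mathcal R| .
\end{equation}

By \eqref{eq:prof} and the Cauchy--Schwarz inequality,
\[
|\mathcal R|\lesssim|z|F_1+|z|^{1/2}\Bigl(\int v'|s+\varphi|^2\Bigr)^{1/2},\qquad F_1=|e|+V|b|+|j| .
\]
By Lemma~\ref{lem:rad}, $\int v'(F_1^2+|s+\varphi|^2)\lesssim\delta\cB$. Since $|z|\le v_+\me^{-cx}$, we have $v\gtrsim\uv+v_+\min\{x,1\}$. Consequently
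\[
\int\frac{(1+x)^2z^2}{v'}\lesssim\int\frac{(1+x)^2|z|}{v^2}\,dx\lesssim\frac1{\uv},
\qquad
\int(1+x)|z|^{1/2}=\int\frac{(1+x)|z|^{1/2}}{v}\,dx\lesssim\frac1{\sqrt{\uv}} .
\]
Hence $\Pi^2\lesssim\delta\cB/\uv$. Now \eqref{eq:N} and Lemma~\ref{lem:rad} give $VN^2\lesssim\varrho\delta\cB$. Finally,
\[
\cB_1\lesssim\int v'|s|^2+V\int v|T|^2\lesssim\delta\cB+V(N^2+\cB)\lesssim\varrho\delta\cB. \qedhere
\]
\end{proof}

By \eqref{eq:HF} and Lemmas~\ref{lem:rad} and \ref{lem:th}, $\cB\lesssim\sqrt{\varepsilon_0}\,\cB$ for every $\lambda\ne0$ with $\re\lambda\ge0$. For small $\varepsilon_0$ this gives $\cB=0$, and then $\varphi=\psi=\vartheta=0$. By \eqref{eq:gauge}, the function $f=\int_0^xv^{-2}y\,dx$ satisfies $(vf)'=\varphi=0$ and $f(0)=0$. So $f=0$, and $(y,w,\chi)=0$. Together with Lemma~\ref{lem:zero}, this is the Evans condition. Proposition~\ref{prop:NZ} completes the proof of part (a).

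\subsection{Supersonic case}

In this subsection constants depend only on $K$. Put $\nu=\kappa/c_v=\gamma/\Pr\in[K^{-1},K^2]$ and $\Theta=\theta-\theta_+$. The profile equations \eqref{eq:profile} read
\begin{equation}\label{eq:zT}
z_x=-\Bigl(1-\frac{p_+}v\Bigr)z-\frac\Theta v,\qquad
\nu\Theta_x=-\Theta-(\gamma-1)\Bigl(p_+z-\frac{z^2}2\Bigr).
\end{equation}
By \eqref{eq:Hb}, $p_++\theta_++\theta(0)+(\gamma-1)z(0)^2\lesssim\varepsilon$.

\begin{lemma}
If $\varepsilon_1$ is small, the layer exists. Moreover $v$, $1/v$ and $v_x$ are bounded, $\xi-x/v_+$ is bounded, and
\begin{equation}\label{eq:hyp}
p+|p'|+|\theta_x|\lesssim\varepsilon,\qquad (\gamma-1)(|\sigma|+|v_x|)\lesssim\sqrt\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{eq:zT} forward from $x=0$, and let $c=1/(2K^2)$. Suppose that $v\ge1/(4K)$ and $|\Theta|\le C_1\varepsilon\me^{-cx}$ on some interval $[0,x_1]$. The first equation gives
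\[
z=z(0)E(x)+O(C_1\varepsilon\me^{-cx}),\qquad 0<E(x)\le\me^{-x/2}.
\]
So $v\ge\min\{v(0),v_+\}-CC_1\varepsilon$, where the minimum is at least $1/(2K)$. The second equation then gives $|\Theta|\le C(\varepsilon+C_1^2\varepsilon^2)\me^{-cx}$. If $C_1$ is large and $\varepsilon_1$ is small, both assumptions improve, so they hold for all $x\geq0$. The temperature stays positive, because at $\theta=0$ we have
\[
\nu\theta_x\ge p_+\bigl(v_+-(\gamma-1)p_+/2\bigr)>0 .
\]
The stated bounds follow from these estimates and $\sigma=p_+-z$.
\end{proof}

Fix $\alpha=1/(4K^2)$. We may assume $v_+>1/2$, so that $\alpha<v_+/2$ and $\nu\alpha<v_+/2$.

\begin{lemma}
Let $\re\lambda\ge0$, $\lambda\ne0$. Every decaying solution of the equations in \eqref{eq:eig} is $O(\me^{-\alpha\xi})$, together with its derivatives.
\end{lemma}

\begin{proof}
The exponents of the solutions $\me^{\beta\xi}$ of the limiting system are the roots of
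\[
dA_1A_\nu-p_+\beta^2\bigl(A_\nu+(\gamma-1)v_+d\bigr)=0,
\]
where $d=\lambda-\beta$, $A_1=v_+d-\beta^2$ and $A_\nu=v_+d-\nu\beta^2$. On the line $\re\beta=-\alpha$ we have $\re d\ge\alpha$ and $\re A_1,\re A_\nu\gtrsim|\beta|^2$. So on this line the second term of the polynomial is $O(\varepsilon)|dA_1A_\nu|$. It is also of lower degree in $\beta$. By homotopy, the polynomial has as many roots with $\re\beta<-\alpha$ as $dA_1A_\nu$ has. This number is two, one from $A_1$ and one from $A_\nu$. By Section~\ref{sec:evans}, these are all the roots with negative real part.
\end{proof}

Let $(y,w,\chi)$ be a decaying solution of \eqref{eq:eig} with $\re\lambda\ge0$, $\lambda\neq0$. We now write $\|f\|^2=\int\me^{\alpha\xi}|f|^2d\xi$, which is equivalent to $\int\me^{\alpha x/v_+}|f|^2dx$. Put
\[
\mathcal N=\|y\|+\|w\|+\|w_x\| .
\]

\emph{Step 1: the temperature.} Multiply the third equation of \eqref{eq:eig} by $\me^{\alpha x/v_+}\bar\chi/c_v$ and integrate in $x$. Since $\nu\alpha/v_+<1/2$, the terms $-\chi_x-\nu\chi_{xx}$ contribute at least $c\|\chi\|^2$ to the real part. By \eqref{eq:hyp}, $\|\chi\|\lesssim\sqrt\varepsilon(\mathcal N+\|\chi\|)$. Hence
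\begin{equation}\label{eq:pi}
\|\chi\|+\|\pi\|\lesssim\sqrt\varepsilon\,\mathcal N .
\end{equation}

\emph{Step 2: the density.} Let $\eta=w-y_x$ be the perturbation of the effective velocity. From $w=vJ-y$ and $J_x=\lambda y/v^2$ we get $w_{xx}=v_{xx}J+\lambda y_x/v-y_{xx}$. Since $p_x=-v_x-v_{xx}$, the momentum equation becomes
\[
\lambda\eta/v-\eta_x=-\pi_x-p_xJ .
\]
Define $r=J/\lambda$ and $H=(\eta-\pi)/\lambda$. Then $r'=y/v$, $w=vDr$ and $H'=\eta+p'r$. Also $\eta=\lambda vr-r''-(1-p)r'$. Therefore
\begin{equation}\label{eq:Hr}
DH=-\pi-p'r,\qquad \lambda vr-r''-r'=(H-pr)',\qquad r'(0)=\lambda r(0).
\end{equation}
Multiplying the first equation by $\me^{\alpha\xi}\bar H$ gives $|H(0)|+\|H\|\lesssim\|\pi\|+\varepsilon\|r\|$. Multiplying the second by $\me^{\alpha\xi}\bar r$ gives
\[
\|r'\|^2+\frac{1-\alpha}2\bigl(|r(0)|^2+\alpha\|r\|^2\bigr)
\le|(H-pr)(0)|\,|r(0)|+\|H-pr\|\,\|r'+\alpha r\| .
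\]
Here we dropped the nonnegative terms $\re\lambda\,|r(0)|^2$ and $\re\lambda\,\|\sqrt v\,r\|^2$. The sign of $v_x$ plays no role. Since $p\lesssim\varepsilon$, we conclude that
\begin{equation}\label{eq:rH}
\|H\|+\|r\|+\|y\|\lesssim\|\pi\| .
\end{equation}

\emph{Step 3: the velocity.} The function $\Psi=H+r'+v_xr$ satisfies $w=\Psi'+v'r$, and $\|\Psi\|\lesssim\|\pi\|$ by \eqref{eq:rH}. Integrating by parts and using $w(0)=0$, we get $\|w\|^2\lesssim\mathcal N\|\pi\|$. Multiplying the momentum equation by $\me^{\alpha x/v_+}\bar w$ gives $\|w_x\|^2\lesssim\|w\|^2+\|y\|^2+\|\pi\|^2$. Together with \eqref{eq:pi} and \eqref{eq:rH},
\[
\mathcal N^2\lesssim\|\pi\|^2+\mathcal N\|\pi\|\lesssim\sqrt\varepsilon\,\mathcal N^2 .
\]
For small $\varepsilon_1$ the solution vanishes. The case $\lambda=0$ was settled after \eqref{eq:zero}. So the Evans condition holds, and Proposition~\ref{prop:NZ} proves part (b).

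\subsection{Arbitrary Mach number, including the transonic case}\label{sec:Pr}

Now $\nu=\gamma/\Pr$ is small, and we restore the superscript $\mB$. Constants $c,C$ and those in $\lesssim$ depend only on $\gamma,M_+,K$. Constants $C_\nu$ may also depend on $\nu$. Put
\[
e_1=\me^{-x/(2\nu)},\qquad e_2=\me^{-x/\sqrt\nu} .
\]

\begin{lemma}\label{lem:fast}
For small $\nu$, the strong stable manifold contains a layer $U^\mF$ with $\theta^\mF(0)=\theta_-^\mF$, and
\[
\nu^{-1}|v^\mF-v_+|+|\theta^\mF-\theta_+|+|v^\mF_x|+\nu|\theta^\mF_x|\lesssim e_1,\qquad |U^\mF_{xx}|\le C_\nu e_1 .
\]
\end{lemma}

\begin{proof}
The linearization of \eqref{eq:zT} at the origin has one eigenvalue $-1/\nu+O(1)$ and one eigenvalue $O(1)$. Along the strong stable manifold put $\iota=z/(\nu\Theta)$. As long as $\iota$ and $\Theta$ are bounded, \eqref{eq:zT} gives
\[
\nu\iota_x=\iota-1/v_++O(\nu),\qquad \nu\Theta_x=-(1+O(\nu))\Theta .
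\]
The strong eigendirection has $\iota=1/v_++O(\nu)$. So a strip $|\iota-1/v_+|\le C\nu$ is invariant as $x$ decreases, until $\theta$ leaves $[\theta_+/K,K\theta_+]$. The lemma follows.
\end{proof}

Let $U^\mB$ be a layer whose boundary value is close to that of $U^\mF$. Put
\[
u^\mS=u^\mB-u^\mF,\qquad \theta^\mS=\theta^\mB-\theta^\mF+\theta_+ .
\]
Given $\eta>0$, if the boundary values are close enough, then $|u^\mS|+|\theta^\mS-\theta_+|\le\eta$ and
\begin{equation}\label{eq:slow}
\bigl|(u^\mS_x,\theta^\mS_x)-\omega\,(1,p_+/c_v)\bigr|+|(u^\mS_{xx},\theta^\mS_{xx})|\le\eta\omega+\epsilon .
\end{equation}
Here $\omega,\epsilon$ are nonnegative functions with $\omega,\epsilon\le\eta$ and $\int(1+x)\epsilon\,dx\le\eta$, and $\omega\equiv0$ unless $M_+=1$.

To see this, take $x_0$ large, and use continuous dependence on $[0,x_0]$, where we set $\omega=0$. On $[x_0,\infty)$, $U^\mB$ is a layer of small amplitude $\delta_0$, and we can make $\delta_0(1+x_0)$ as small as we wish. For such layers, \cite[Proposition 1.1 and Section 2.2]{KNNZ} gives the following. If $M_+\ne1$, the derivatives are $O(\delta_0\me^{-c(x-x_0)})$. If $M_+=1$, up to errors of the same form, $(u^\mB_x,\theta^\mB_x)$ is a fixed positive multiple of $(1,p_+/c_v)\tilde z^2$ plus $O(\tilde z^3)$, and the second derivatives are $O(\tilde z^3)$, where $0\le\tilde z\le C_\nu\delta_0$. This gives \eqref{eq:slow}.

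Local existence and continuation of solutions are as in \cite{KNNZ,WWZ} and do not use the smallness of the layer. It therefore suffices to prove an a priori estimate. Let $(\rho,u,\theta)$ be a solution, and put $v=1/\rho$, $D_t=\partial_t+u\partial_x$ and
\[
Z=(a,w,\chi)=\bigl(\ln(v/v^\mB),\,u-u^\mB,\,\theta-\theta^\mB\bigr),\qquad N=\sup_t\|Z(t)\|_{H^1}\ll1 .
\]
Integrals and norms are now taken in $x$. With $J=\rho u+1=O(|a|+|w|)$ and $L=v^\mB_x/v^\mB$,
\begin{equation}\label{eq:pert}
\begin{cases}
D_ta=w_x-Lw,\\
\rho D_tw=w_{xx}-(p-p^\mB)_x-Ju^\mB_x,\\
c_v\rho D_t\chi=\kappa\chi_{xx}-pw_x-(p-p^\mB)u^\mB_x+w_x^2+2u^\mB_xw_x-c_vJ\theta^\mB_x .
\end{cases}
\end{equation}
Define the weights and the weighted entropy
\[
\alpha=1-\tfrac12e_1,\qquad \beta=1-(1-\sqrt\nu)e_2,\qquad
E=\alpha\theta^\mS\Phi+\frac{w^2}2+c_v\beta\Psi,
\]
where $\Phi=\me^a-1-a$ and $\Psi=\chi-\theta^\mS\ln(1+\chi/\theta^\mS)$. Note that $\sqrt\nu\le\beta\le\sqrt\nu(1+x/\nu)$. Let
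\[
\cG=a(t,0)^2+\int\Bigl(w_x^2+\nu\beta\chi_x^2+\frac{e_1}\nu a^2+\frac{e_2}{\sqrt\nu}\chi^2+\omega|Z|^2\Bigr).
\]

\begin{lemma}\label{lem:E}
If $\nu$ is small, and then $\eta$ and $N$ are small, we have
\[
\frac d{dt}\int\rho E+c\,\cG\le C_\nu\eta\|a_x\|^2 .
\]
\end{lemma}

\begin{proof}
Put $h=\partial_\chi\Psi=\chi/(\theta^\mS+\chi)$ and $\Psi_\theta=\partial\Psi/\partial\theta^\mS$. By \eqref{eq:pert},
\[
(\rho E)_t+\bigl(\rho uE-ww_x+(p-p^\mB)w-\kappa\beta h\chi_x\bigr)_x=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\rho u\bigl(\alpha_x\theta^\mS\Phi+c_v\beta_x\Psi\bigr)-(1-\beta h)w_x^2-\kappa(\beta h)_x\chi_x,\\
I_2&=\Bigl[(\alpha\theta^\mS-\theta^\mB)(\rho^\mB-\rho)+\rho\chi\Bigl(1-\frac{\beta\theta}{\theta^\mS+\chi}\Bigr)\Bigr]w_x,\\
I_3&=\rho u\theta^\mS_x(\alpha\Phi+c_v\beta\Psi_\theta)-\alpha\theta^\mS(\rho^\mB-\rho)Lw-Jwu^\mB_x\\
&\qquad-\beta h\bigl[(p-p^\mB-2w_x)u^\mB_x+c_vJ\theta^\mB_x\bigr].
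\end{align*}
Let $\cG_0$ denote $\cG$ without its last term. We call a term an \emph{error} if it is bounded by
\[
C_\nu(\eta+N)\cG+C_\nu\eta\|a_x\|^2 .
\]
Since $|Z(x)|^2\lesssim a(t,0)^2+x\|Z_x\|^2$, the integral $\int(\epsilon+\eta e_2)|Z|^2$ is an error. By \eqref{eq:slow} and Young's inequality, so is $\int(|u^\mS_x|+|\theta^\mS_x|)|Z|(|w_x|+|\chi_x|)$.

We have $\rho u\le-1/2$, $\alpha_x=e_1/(4\nu)$ and $\beta_x\gtrsim e_2/\sqrt\nu$. Moreover $h\chi_x=\Psi_x-\Psi_\theta\theta^\mS_x$, and $-\int\beta_x\Psi_x=\int\beta_{xx}\Psi\le0$. Hence the boundary flux and $\int I_1$ together contribute at most $-c\,\cG_0$ plus an error.

Since $\theta^\mB-\theta^\mS=O(e_1)$ and $e_1\le e_2$,
\[
\int|I_2|\lesssim\int(e_1|a|+e_2|\chi|)|w_x|\lesssim\nu^{1/4}\cG_0 .
\]

In $I_3$ we split $(u^\mB_x,\theta^\mB_x)$ into its $\mF$ and $\mS$ parts, recalling that $v^\mB_x=-u^\mB_x$. By Lemma~\ref{lem:fast}, the $\mF$ part is bounded by a constant times
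\[
e_1|Z|^2+e_1|\chi||w_x|+\nu^{-1}\beta e_1|\chi|(|a|+|w|).
\]
Here $\int e_1w^2\lesssim\nu^2\|w_x\|^2$ and $\nu^{-1}\beta^2e_1\lesssim e_2$. So the integral of the $\mF$ part is $O(\nu^{1/4}\cG_0)$.

If $M_+\ne1$, the $\mS$ part is an error. If $M_+=1$, then $v_+=\gamma p_+$. Up to an error we may freeze the coefficients at $x=+\infty$ and keep only the quadratic terms. With $b=\chi/\theta_+$ and $W=w/v_+$, the $\mS$ part then equals
\[
-\frac{\omega p_+}2\bigl[(\gamma-1)(a+W)^2+(b+W)^2+\gamma W^2\bigr]\le-c\,\omega|Z|^2,
\]
as in the small-amplitude case \cite{KNNZ}. Adding the three contributions proves the lemma.
\end{proof}

Fix $\nu$. The derivative estimates require no further smallness of the layer. By Lemma~\ref{lem:fast} and \eqref{eq:slow},
\begin{equation}\label{eq:low}
\|w_x\|^2+\|\chi_x\|^2+\int\bigl(|U^\mB_x|+|U^\mB_{xx}|\bigr)|Z|^2\le C_\nu\bigl(\cG+\eta\|a_x\|^2\bigr).
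\end{equation}
From \eqref{eq:pert} we have $D_t(va_x)=v\bigl(w_{xx}-(Lw)_x\bigr)$. So $F=\frac12(va_x)^2-wva_x$ satisfies
\[
\rho D_tF=-ww_{xx}+va_x(p-p^\mB)_x+va_xJu^\mB_x-(va_x-w)(Lw)_x .
\]
Since $(p-p^\mB)_x=-pa_x+\chi_x/v+O(|U^\mB_x||Z|)$, integration and \eqref{eq:low} give
\begin{equation}\label{eq:ax}
\frac d{dt}\int\rho F+c\,a_x(t,0)^2+c\|a_x\|^2\le C_\nu\cG
\end{equation}
for small $\eta$. Next multiply the last two equations of \eqref{eq:pert} by $-vw_{xx}$ and $-v\chi_{xx}$. Using $\int w_x^4\lesssim N^2(\|w_x\|^2+\|w_{xx}\|^2)$, we get
\begin{equation}\label{eq:wx}
\frac d{dt}\bigl(\|w_x\|^2+c_v\|\chi_x\|^2\bigr)+C_\nu^{-1}\|(w_{xx},\chi_{xx})\|^2\le C_\nu\bigl(\cG+\|a_x\|^2\bigr).
\end{equation}
Add a small multiple of \eqref{eq:ax} and a smaller multiple of \eqref{eq:wx} to Lemma~\ref{lem:E}. The multiples depend on $\nu$ but not on $\eta$, so for small $\eta$ we obtain
\[
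\|Z(t)\|_{H^1}^2+\int_0^t\bigl(\cG+a_x(\tau,0)^2+\|Z_x\|^2+\|(w_{xx},\chi_{xx})\|^2\bigr)d\tau\le C_\nu\|Z(0)\|_{H^1}^2 .
\]
This closes the a priori assumption and gives the global solution. By this bound and the equations, the function $\int(va_x^2+w_x^2+\chi_x^2)$ and its time derivative are integrable in $t$. Hence $\|Z_x(t)\|\to0$, and $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_x\|\to0$. This proves part (c), and the proof of Theorem~\ref{thm:main} is complete.

\medskip
We close with two remarks.

\begin{remark}
Theorem~\ref{thm:main} does not settle the stability of every layer found in \cite{WWY}. It leaves open the layers for which $M_+$, $\Pr$ and the amplitude are all of order one, and the large layers near the boundary curves of $\Sigma_2$. The latter contain a nearly complete standing shock, so their stability is tied to that of large viscous shocks; compare \cite{Zum,Hum}.
\end{remark}

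\begin{remark}
We have not computed $\varepsilon_0$, $\varepsilon_1$ or $\Pr_0$, and we do not claim that the powers in \eqref{eq:Ha} are optimal. These constants are uniform over the stated ranges of data, but the admissible size of the initial perturbation depends on the layer.
\end{remark}

\end{document}
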